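\documentclass[11pt,a4paper]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tp}{^{\mathsf T}}

\title{Sharp Entropy Bounds for the CHSH Test with Random Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the least conditional von Neumann entropies $H(A\mid XE)$ and
$H(AB\mid XYE)$ that are compatible with a given CHSH value when the settings
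$X,Y$ are uniform. This proves the conjecture of Bhavsar, Ragy, and Colbeck.
The first entropy is determined for every amount of noisy preprocessing, which
shows that the attack of Masini, Pironio, and Woodhead on device-independent key
distribution with a random key basis is optimal. The proven noise tolerance of
that protocol rises from $9.33\%$ to $9.475\%$. A single-crossing argument
reduces all preprocessing levels to one scalar inequality, whose variables we
separate with a cubic polynomial. For the two-party entropy, we split the
correlation matrix into a rotation and a reflection and bound the spread of the
four correlators.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Device-independent cryptography certifies secrecy from the violation of a Bell
inequality. By entropy accumulation~\cite{eat}, the asymptotic rate of a protocol
is governed by a single-round quantity: the least entropy of the outcomes, given
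the quantum side information $E$ of an adversary, among all devices with the
observed violation. For the Clauser--Horne--Shimony--Holt (CHSH) value $S$ and
one fixed setting of Alice, this quantity is
\begin{equation}
 \log2-h\!\left(\frac{1-\sqrt{S^2/4-1}}2\right),
 \label{eq:one-basis}
\end{equation}
where $h$ is the binary entropy~\cite{acin,pironio}. The devices that attain
\eqref{eq:one-basis} are tailored to that setting. If the settings are drawn at
random, more entropy is certified, and one can ask exactly how much.

For a fixed setting, exact answers are also known with noisy preprocessing, in
which Alice flips her bit with probability $q$~\cite{ho}, for asymmetric CHSH
expressions~\cite{wap,sekatski}, and for R\'enyi entropies~\cite{hahn}.
Schwonnek et al.~\cite{schwonnek} showed that a random key basis improves the
noise tolerance of key distribution, and their protocol was used in the
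experiment of Zhang et al.~\cite{zhang}. Its entropy has been bounded by
numerical optimization~\cite{schwonnek,tan,brc} and by an analytic
relaxation~\cite{mpw}. With noisy preprocessing, the computation of
Tan et al.~\cite{tan} certifies a key up to $9.33\%$ depolarizing noise.

Bhavsar, Ragy, and Colbeck~\cite[Conjecture~1]{brc} conjectured the exact minima
of $H(A\mid XE)$ and of $H(AB\mid XYE)$. The latter is the rate of randomness
expansion when the settings are recycled. According to the conjecture, the minima
are obtained from the curves
\begin{equation}
 \log2-h\!\left(\frac12+\frac S{4\sqrt2}\right),
 \qquad
 \log2+h\!\left(\frac12+\frac S8\right)-2h\!\left(\frac12+\frac S{4\sqrt2}\right)
 \label{eq:conjectured}
\end{equation}
by replacing the initial part of each with its tangent through $(2,0)$.
Masini, Pironio, and Woodhead~\cite{mpw} described the corresponding attack on
the protocol with noisy preprocessing and conjectured that it is optimal.
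We prove both formulas, the first for every flip probability.

Our proof starts from the standard reduction to two qubits and writes the
entropies in terms of a $2\times2$ correlation matrix. The difficulty is that the
conjectured tangent must stay below a whole family of asymmetric strategies, some
of which come within one percent of it. For Alice's outcome, we show that the
limit $q\to1/2$ controls every $q$. In this limit the entropy satisfies a
first-order differential equation with rational coefficients, and the tangent
inequality comes down to the sign pattern of one polynomial. For both outcomes,
we show that the adversary gains less from unequal correlators than she loses in
producing them. The numerical constants in the proofs come from evaluating
elementary functions at a few stated points; no numerical optimization is used.

\section{Problem Setting}
\label{sec:setup}

A \emph{strategy} consists of a state shared by Alice, Bob, and Eve, of arbitrary
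finite dimension, and two measurements with outcomes $\pm1$ for each of Alice and
Bob. The settings $X,Y\in\{0,1\}$ are uniform, and independent of each other and
of the state. The outcomes are $A,B$, and Eve's system is $E$. Put
\[
 e_{ij}=\mathbb E[AB\mid X=i,Y=j],\qquad S=e_{00}+e_{01}+e_{10}-e_{11}.
\]
For $0\le q<1/2$, let $A^q$ be the result of flipping $A$ with probability $q$,
and let $\kappa=(1-2q)^2$.

All entropies are in nats. For $0\le t\le1$, define
\begin{equation}
 \psi(t)=\log2-h\!\left(\frac{1-\sqrt t}2\right)
 =\sum_{k\ge1}\frac{t^k}{2k(2k-1)}
 =-\int_0^1\log(1-r^2t)\,\frac{dr}{2r^2}.
 \label{eq:psi}
\end{equation}
The function $\Phi(y)=\psi(y^2)$ has derivative $\atanh y$, so
$ty-\Phi(y)\le\log\cosh t$. The two curves of interest are
\[
 F_q(y)=\log2+\psi(y^2)-\psi\bigl(\kappa+(1-\kappa)y^2\bigr),
 \qquad
 G(y)=2\psi(y^2)-\psi(y^2/2).
\]
We have $F_q(0)=h(q)$ and $G(0)=0$. The expressions in \eqref{eq:conjectured} are
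$F_0(S/\sqrt8)$ and $G(S/\sqrt8)$.

Let $U$ be continuous, increasing, and strictly convex on $[0,1]$, and smooth on
$(0,1)$ with $U'(1-)=\infty$. This holds for $G$ by \eqref{eq:psi} and for $F_q$
by Lemma~\ref{lem:comparison} below. On $[1/\sqrt2,1)$, the function
\begin{equation}
 U(y)-U(0)-U'(y)\bigl(y-1/\sqrt2\bigr)
 \label{eq:contact}
\end{equation}
decreases strictly from a positive value to $-\infty$. Call its zero $y_U$, and
set
\[
 \breve U(S)=
 \begin{cases}
 U(0),&S\le2,\\
 U(0)+U'(y_U)(S-2)/\sqrt8,&2\le S\le\sqrt8\,y_U,\\
 U(S/\sqrt8),&\sqrt8\,y_U\le S\le\sqrt8.
 \end{cases}
\]
Then $\breve U$ is convex and nondecreasing, and $\breve U(\sqrt8\,y)\le U(y)$.

\begin{theorem}
\label{thm:main}
For every strategy and every $0\le q<1/2$,
\begin{align}
 H(A^q\mid XE)&\ge\breve F_q(S),\label{eq:main-one}\\
 H(AB\mid XYE)&\ge\breve G(S).\label{eq:main-two}
\end{align}
Each bound is attained at every $S\in[2,\sqrt8]$.
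\end{theorem}

The conjecture in~\cite{brc} consists of \eqref{eq:main-one} for $q=0$ and
\eqref{eq:main-two}.

\subsection{Why two qubits suffice}
\label{sec:qubits}

We recall the reduction of Pironio et al.~\cite{pironio}. A Naimark dilation
makes the measurements projective. By Jordan's lemma, each party's space then
splits into invariant blocks of dimension at most two, and we pad the
one-dimensional blocks to qubits. The block labels can be measured first without
changing the joint state of the outcomes and $E$. Giving Eve these labels, and a
purification within each block, cannot increase the entropies. Since
$\breve F_q$ and $\breve G$ are convex, it is enough to treat a two-qubit state
$\rho$ purified by $E$, with observables $a_i\cdot(\sigma_z,\sigma_x)$ and
$b_j\cdot(\sigma_z,\sigma_x)$ for unit vectors $a_i,b_j\in\mathbb R^2$.

For fixed measurements, the entropy at each setting is convex in $\rho$, because
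Eve can turn a purification of a mixture into labeled purifications of its
components. The entropies and the $e_{ij}$ are unchanged by complex conjugation
of $\rho$ and by conjugation with $\sigma_y\otimes\sigma_y$. After averaging over
these maps, $\rho$ has unbiased marginals and $e_{ij}=a_i\tp Tb_j$ for a real
$2\times2$ matrix $T$. Local unitaries then give $T=\diag(z,x)$ with
$0\le x\le z\le1$, and
\begin{equation}
 \rho=\tfrac14\bigl(1+z\,\sigma_z\otimes\sigma_z+x\,\sigma_x\otimes\sigma_x
 +t\,\sigma_y\otimes\sigma_y\bigr).
 \label{eq:state}
\end{equation}
We call such a strategy \emph{reduced}.

\section{The proof strategy: entropies at a fixed correlation matrix}
\label{sec:strategy}

The parameter $t$ in \eqref{eq:state} does not affect $S$, so we minimize over it
first. For a real matrix $0\le M\le1$ and a unit vector $n$, define
\begin{equation}
 \mathcal H(M,n)=\log2+\int_0^1
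 \log\Bigl(1-\kappa+\kappa(1-r^2)\,n\tp(1-r^2M)^{-1}n\Bigr)\frac{dr}{2r^2}.
 \label{eq:H}
\end{equation}
By \eqref{eq:psi}, $\mathcal H(y^2\cdot1,n)=F_q(y)$.

\begin{lemma}
\label{lem:entropies}
In a reduced strategy, let $M=TT\tp$ and let $n_i$ be a unit vector orthogonal to
$a_i$. Then
\begin{align}
 H(A^q\mid X=i,E)&\ge\mathcal H(M,n_i),\label{eq:qubit-one}\\
 H(AB\mid X=i,Y=j,E)&\ge\Phi(x)+\Phi(z)-\Phi(e_{ij}).\label{eq:qubit-two}
\end{align}
Both are equalities when $t=-xz$.
\end{lemma}

Closely related computations for Bell-diagonal states appear
in~\cite{ho,sekatski,brc}. We need the integral form \eqref{eq:H}, and give a
proof in Appendix~\ref{app:entropies}.

Take $x=z=y$, $t=-y^2$, orthogonal $a_0,a_1$, and
$b_{0},b_1=(a_0\pm a_1)/\sqrt2$. This strategy has $S=\sqrt8\,y$ and entropies
$F_q(y)$ and $G(y)$. The strategy with $A=B=1$ has $S=2$ and entropies $F_q(0)$
and $G(0)$. Mixtures of the two, with the label given to Eve, attain
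$\breve F_q$ and $\breve G$ on $[2,\sqrt8]$. These are the attacks
of~\cite{brc,mpw}. What is left is to prove the lower bounds for reduced
strategies with $S>2$. Sections~\ref{sec:one-sided} and~\ref{sec:cubic} treat
\eqref{eq:main-one}, and Section~\ref{sec:two-sided} treats \eqref{eq:main-two}.

\section{Why one function controls every flip probability}
\label{sec:one-sided}

Let $g_r(y)=(1-r^2)/(1-r^2y^2)$, and define
\begin{equation}
 f(y)=\int_0^1\bigl(g_r(y)-g_r(0)\bigr)\frac{dr}{r^2}
 =1-\frac{1-y^2}{y}\atanh y
 =\sum_{k\ge1}\frac{2y^{2k}}{4k^2-1}.
 \label{eq:f}
\end{equation}
This is the limit of $2(F_q(y)-h(q))/\kappa$ as $q\to1/2$. It increases from $0$
to $1$ on $[0,1]$.

\begin{proposition}
\label{prop:reduction}
For every reduced strategy there are $p,u,v\in[0,1]$ such that, for all $q$,
\[
 S\le2\sqrt p\,u+2\sqrt{1-p}\,v,\qquad H(A^q\mid XE)\ge F_q(w),
\]
where $w$ is defined by $f(w)=(1-p)f(u)+pf(v)$.
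\end{proposition}

\begin{proof}
As in~\cite{wap,mpw}, choose orthonormal coordinates in Alice's plane in which
$a_0,a_1=(\sqrt{1-p},\pm\sqrt p)$. In these coordinates, let $v=\sqrt{M_{11}}$
and $u=\sqrt{M_{22}}$. Then
\[
 S=(a_0+a_1)\tp Tb_0+(a_0-a_1)\tp Tb_1\le2\sqrt{1-p}\,v+2\sqrt p\,u.
\]

We first remove the off-diagonal entry of $M$. For $C>0$, the quantity
$(n\tp C^{-1}n)^{-1}=\min\{\xi\tp C\xi:\xi\cdot n=1\}$ is concave in $C$. Hence
$n\tp(1-r^2M)^{-1}n$ is log-convex in $M$. Adding a nonnegative constant
preserves log-convexity, so $\mathcal H(M,n)$ is convex in $M$. The reflection
$J=\diag(1,-1)$ exchanges $n_0$ and $n_1$ up to sign. Therefore
\eqref{eq:qubit-one} gives
\begin{align*}
 H(A^q\mid XE)
 &\ge\tfrac12\mathcal H(M,n_0)+\tfrac12\mathcal H(JMJ,n_0)
 \ge\mathcal H\bigl(\diag(v^2,u^2),n_0\bigr)\\
 &=\log2+\int_0^1\log(1-\kappa+\kappa\bar g_r)\frac{dr}{2r^2},
 \qquad \bar g_r=(1-p)g_r(u)+pg_r(v).
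\end{align*}

We now compare $\bar g_r$ with $g_r(w)$. The comparison is symmetric under
$(p,u,v)\mapsto(1-p,v,u)$, so suppose $u\le w\le v$. Then
\[
 \delta_r:=\bar g_r-g_r(w)
 =\frac{r^2g_r(w)}{1-r^2u^2}
 \left[p(v^2-w^2)\frac{1-r^2u^2}{1-r^2v^2}-(1-p)(w^2-u^2)\right].
\]
The bracket is nondecreasing in $r$, and $\int_0^1\delta_r\,dr/r^2=0$ by the
choice of $w$. Thus there is $r_0\in(0,1)$ with $\delta_r\le0$ for $r<r_0$ and
$\delta_r\ge0$ for $r>r_0$. The logarithm is concave and $\bar g_r$ is
nonincreasing in $r$, so
\[
 \log(1-\kappa+\kappa\bar g_r)-\log\bigl(1-\kappa+\kappa g_r(w)\bigr)
 \ge\frac{\kappa\delta_r}{1-\kappa+\kappa\bar g_r}
 \ge\frac{\kappa\delta_r}{1-\kappa+\kappa\bar g_{r_0}}.
\]
The last expression integrates to zero against $dr/r^2$. This proves
$H(A^q\mid XE)\ge F_q(w)$.
\end{proof}

The next lemma carries a linear bound from $f$ back to $F_q$.

\begin{lemma}
\label{lem:comparison}
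The function $F_q$ is increasing and strictly convex, with $F_q'(1-)=\infty$.
The ratio $(F_q(y)-h(q))/f(y)$ is nonincreasing on $(0,1]$.
\end{lemma}

Monotonicity and convexity of $F_q$ were shown in~\cite{wap}. All parts are
proved in Appendix~\ref{app:comparison}.

\section{The scalar inequality: separation by a cubic}
\label{sec:cubic}

Write $y_0=y_f$ and $\mu=f'(y_0)/\sqrt8$, so that $f(y_0)=\mu(\sqrt8\,y_0-2)$.
Put
\[
 \nu=\frac1\mu,\qquad b=\frac{3y_0}{\sqrt2}-2,\qquad\tau=2p-1,\qquad
 K(p)=2p+b\tau(1-\tau^2).
\]
The cubic $K$ satisfies $K(p)+K(1-p)=2$.

\begin{lemma}
\label{lem:cubic}
For all $p,u\in[0,1]$, we have $2\sqrt p\,u-\nu(1-p)f(u)\le K(p)$.
\end{lemma}

We compare $K$ with the maximum of the left side over $u$ by means of a
differential equation. Define
\[
 \mathcal R(p,k,\ell)=p\bigl[k+2\nu(1-p)\bigr]\ell^2-4p(1+p)\ell+(1+p)^2k,
\]
and let $L=K+(1-p)K'$, $N=K+2\nu(1-p)$, and $R(p)=\mathcal R(p,K,L)$.
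The following facts about these polynomials are checked in
Appendix~\ref{app:polynomial}.

\begin{lemma}
\label{lem:polynomial}
We have $K'(0)>3\mu/2$, $R'(1/2)>0$, and $NL\ge2(1+p)$ on $[0,1]$. There is
$p_1\in(0,1/2)$ such that $R>0$ on $(0,p_1)\cup(1/2,1)$ and $R<0$ on $(p_1,1/2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
By continuity, we may take $0<p<1$. Let
\[
 k(p)=\max_{0\le u\le1}\bigl[2\sqrt p\,u-\nu(1-p)f(u)\bigr].
\]
The maximizer $u\in(0,1)$ solves $\nu(1-p)f'(u)=2\sqrt p$ and is smooth in $p$.
Thus $k'=u/\sqrt p+\nu f(u)$, and
\[
 \ell:=k+(1-p)k'=\frac{(1+p)u}{\sqrt p}.
\]
At $p=1/2$ we have $u=y_0$, so $k=1=K$ and $\ell=2+b=L$. Hence $D=K-k$ has a
double zero at $1/2$.

Differentiating \eqref{eq:f} gives
\begin{equation}
 u(1-u^2)f'(u)=2u^2-(1+u^2)f(u).
 \label{eq:ode}
\end{equation}
Consequently,
\[
 \mathcal R(p,k,\ell)
 =\nu(1-p)(1+p)^2\bigl[2u^2-(1+u^2)f(u)-u(1-u^2)f'(u)\bigr]=0.
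\]
Suppose $D(p)=0$. Then $N=2\sqrt p\,[u+(2-f(u))/f'(u)]$, and \eqref{eq:ode} gives
\[
 N\ell=2(1+p)\left[1+\frac{f(u)}{uf'(u)}\right]>2(1+p).
\]
At such a point,
\[
 R(p)=\mathcal R(p,K,L)-\mathcal R(p,K,\ell)
 =p(1-p)\bigl[N(L+\ell)-4(1+p)\bigr]D'(p),
\]
and the bracket is positive. Thus $D'$ has the sign of $R$ at every zero of $D$.
Differentiating $R=\mathcal R(p,K,L)-\mathcal R(p,k,\ell)$ at the double zero
gives the same identity for $R'(1/2)$ and $D''(1/2)$. Hence $D''(1/2)>0$, and $D$
is positive in a punctured neighborhood of $1/2$. It is also positive for small
$p$, because $f(u)\ge2u^2/3$ gives $k(p)\le3\mu p/(2(1-p))$, while $K(0)=0$ and
$K'(0)>3\mu/2$.

A first zero of $D$ in $(0,p_1)$ or in $(1/2,1)$ would have $D'\le0$, although
$R>0$ there. A last zero in $(p_1,1/2)$ would have $D'\ge0$, although $R<0$
there. So $D>0$ on all three intervals, and $D\ge0$ throughout.
\end{proof}

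\begin{proposition}
\label{prop:scalar}
For all $p,u,v\in[0,1]$,
\[
 (1-p)f(u)+pf(v)\ge\breve f\bigl(2\sqrt p\,u+2\sqrt{1-p}\,v\bigr).
\]
\end{proposition}

\begin{proof}
Write $2\sqrt p\,u+2\sqrt{1-p}\,v=\sqrt8\,y$. Adding Lemma~\ref{lem:cubic} at
$(p,u)$ and at $(1-p,v)$ gives
\begin{equation}
 (1-p)f(u)+pf(v)\ge\mu(\sqrt8\,y-2).
 \label{eq:linear}
\end{equation}
Together with $f\ge0$, this settles $y\le y_0$.

For $y>y_0$, let $\theta=y_0/y$ and define $\Lambda$ by
$f(s)=\Lambda(f(\theta s))$. The power series of $f'$ has nonnegative
coefficients, so $\log f'(s)$ is convex in $\log s$. Hence $f'(s)/f'(\theta s)$
is nondecreasing, and $\Lambda$ is increasing and convex. Jensen's inequality and
\eqref{eq:linear} at $(\theta u,\theta v)$ give
\[
 (1-p)f(u)+pf(v)\ge\Lambda\bigl((1-p)f(\theta u)+pf(\theta v)\bigr)
 \ge\Lambda(f(y_0))=f(y).\qedhere
\]
\end{proof}

\section{The entropy of both outcomes}
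\label{sec:two-sided}

Fix a reduced strategy with $S>2$. Let $\av{\cdot}$ denote the average over the
four pairs $(i,j)$. By \eqref{eq:qubit-two}, it suffices to show that
\begin{equation}
 \Phi(x)+\Phi(z)-\av{\psi(e^2)}\ge\breve G(S).
 \label{eq:two-goal}
\end{equation}
Put $m=G'(y_G)$. From $G(0.973)=0.9830\ldots$ and $G'(0.973)=3.694\ldots$, the
function \eqref{eq:contact} is positive at $0.973$. Since the tangent lies below
the curve,
\begin{equation}
 y_G>0.973,\qquad 3.69<m\le\frac{G(0.973)}{0.973-1/\sqrt2}<3.7.
 \label{eq:m}
\end{equation}

\subsection{The correlation matrix is a rotation plus a reflection}

Let $a_i$ and $b_j$ have polar angles $\alpha_i$ and $\beta_j$. Set
\[
 x_\pm=\frac{z\pm x}2,\qquad y=\sqrt{x_+^2+x_-^2},\qquad d=2x_+x_-,
\]
so that $z^2=y^2+d$ and $x^2=y^2-d$. Then
\begin{equation}
 e_{ij}=x_+\cos(\alpha_i-\beta_j)+x_-\cos(\alpha_i+\beta_j).
 \label{eq:split}
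\end{equation}
Accordingly, $S=x_+S_++x_-S_-$, where $S_\pm$ are the CHSH combinations of
$\cos(\alpha_i\mp\beta_j)$. They are the sum and the difference of the diagonal
entries of $(a_0+a_1)b_0\tp+(a_0-a_1)b_1\tp$, a matrix of Frobenius norm $2$.
Thus $S_+^2+S_-^2\le8$. Define $\chi\in[0,\pi/2]$ by $|S_+|=\sqrt8\cos\chi$, and
let $\varepsilon=\sin\chi$ and $\vartheta=\pi/4-\chi$. Then
\begin{equation}
 S\le\sqrt8\,(x_+\cos\chi+x_-\sin\chi)=2(z\cos\vartheta+x\sin\vartheta).
 \label{eq:S-bound}
\end{equation}
Since $S>2$, we have $\vartheta>0$ and $y^2>1/2$.

\begin{lemma}
\label{lem:angles}
We have $\av{e^2}\le z^2(1+2\varepsilon^2)/2$. If $\varepsilon^2\le5/32$ and
$x\ge3/5$, then also
\[
 \av{2e^2-y^2}\le0.8\,x_+^2\varepsilon^2+2.43\,\varepsilon d,
 \qquad
 \av{(2e^2-y^2)^2}^{1/2}\le2.02\,x_+^2\varepsilon+1.625\,d.
\]
\end{lemma}

The trigonometric calculations are in Appendix~\ref{app:angles}.

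\subsection{The case \texorpdfstring{$\varepsilon^2\ge5/32$ or $x\le3/5$}{of large misalignment or weak correlation}}
\label{sec:far}

Let $\vartheta_1$ be the value of $\vartheta$ at $\varepsilon^2=5/32$. It has
$\sin\vartheta_1=0.3700\ldots$ and $\cos\vartheta_1=0.9290\ldots$. Write
$c=\cos\vartheta$ and $s=\sin\vartheta$. In the present case
$\vartheta\le\vartheta_1$ or $x\le3/5$, so \eqref{eq:S-bound} gives
$S\le2.6<\sqrt8\,y_G$. By \eqref{eq:m},
\[
 \breve G(S)\le1.31(S-2)\le2.62\,(zc+xs-1).
\]
Since $|e_{ij}|\le z$ and $\psi$ is convex, Lemma~\ref{lem:angles} gives
$\av{\psi(e^2)}\le\Phi(z)\av{e^2}/z^2\le(1-cs)\Phi(z)$. The left side of
\eqref{eq:two-goal} is therefore at least $\Phi(x)+cs\,\Phi(z)$. For $t\ge3.7$ we
have $\log\cosh t\le t-0.692$, so
\[
 2.62\,zc-cs\,\Phi(z)\le cs\log\cosh(2.62/s)\le2.62\,c-0.692\,cs.
\]
It remains to show that
\[
 \Xi(\vartheta):=2.62\,(xs+c-1)-0.692\,cs\le\Phi(x).
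\]

Suppose $\vartheta\le\vartheta_1$, and let $t=2.62s\le0.973$. From $1-c\ge s^2/2$
and $c\ge0.928$, we get $\Xi\le tx-0.1908t^2-0.2451t$. Also,
$\log\cosh t\le t^2/2-t^4/12+t^6/45\le t^2/2-0.061t^4$. Hence
\[
 \Xi-\Phi(x)\le t\,(0.3092t-0.061t^3-0.2451)\le0,
\]
because the last factor increases on $[0,0.973]$ and is negative at $0.973$.

Suppose instead that $\vartheta\ge\vartheta_1$ and $x\le3/5$. Then $s/c\ge0.398$,
so $xc-s\le0.336(c-s)$, and $c+s\ge1.298$. This gives
\[
 \Xi'(\vartheta)=2.62\,(xc-s)-0.692\,(c+s)(c-s)\le0.
\]
Thus $\Xi(\vartheta)\le\Xi(\vartheta_1)\le\Phi(x)$.

\subsection{The remaining case}
\label{sec:near}

Now $\varepsilon^2\le5/32$ and $x\ge3/5$. In particular, $x_-\le x_+/4$. Let
\[
 \Delta=\av{\psi(e^2)}-\psi(y^2/2),\qquad
 \Sigma(y)=G(y)-\breve G(\sqrt8\,y)\ge0.
\]
All derivatives of $\psi$ are positive, so
$\Phi(x)+\Phi(z)\ge2\psi(y^2)+\psi''(y^2)d^2$. If $y=1$, then $d=0$ and the last
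term is omitted. The slope of $\breve G$ on $[2,\sqrt8]$ is at least $m/\sqrt8$.
Hence \eqref{eq:two-goal} follows from
\begin{equation}
 \Delta-m\bigl(y-S/\sqrt8\bigr)\le\Sigma(y)+\psi''(y^2)d^2.
 \label{eq:near-goal}
\end{equation}
The right side is estimated by the following lemma, proved in
Appendix~\ref{app:slack}.

\begin{lemma}
\label{lem:slack}
If $1/2\le y^2\le0.64$, then $\Sigma(y)\ge0.21$. If $y^2\ge0.64$ and
$0\le d\le1-y^2$, then $\Sigma(y)+\psi''(y^2)d^2\ge2.2\,d^2$.
\end{lemma}

For $t_0\le1/2$ and $t\in[0,1]$, we have $\psi'(t_0)\le\psi'(1/2)<0.624$ and
\[
 \frac{\psi(t)-\psi(t_0)-\psi'(t_0)(t-t_0)}{(t-t_0)^2}
 \le4\bigl[\log2-\psi(1/2)-\tfrac12\psi'(1/2)\bigr]<0.42,
\]
since this divided difference increases in both $t_0$ and $t$. Taking
$t_0=y^2/2$ and using Lemma~\ref{lem:angles} gives
\begin{equation}
 \Delta\le0.312\,(0.8\,x_+^2\varepsilon^2+2.43\,\varepsilon d)
 +0.105\,(2.02\,x_+^2\varepsilon+1.625\,d)^2.
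 \label{eq:gain}
\end{equation}

If $y^2\le0.64$, then $x_+^2\le0.64$ and $d=y^2-x^2\le0.28$. So \eqref{eq:gain}
gives $\Delta<0.21$. Since $S\le\sqrt8\,y$, this proves \eqref{eq:near-goal}.

If $y^2\ge0.64$, set
\[
 k=x_+^{-2},\qquad V=x_+\,|x_+\sin\chi-x_-\cos\chi|.
\]
From $y^2\le17x_+^2/16$, we get $1\le k\le1.67$ and $1/y\ge\sqrt{16k/17}$.
By \eqref{eq:S-bound}, $S^2/8\le y^2-kV^2$. Using $k^{3/2}\ge(3k-1)/2$, we obtain
\[
 m\bigl(y-S/\sqrt8\bigr)\ge\frac{3.69\,kV^2}{2y}\ge(2.68k-0.895)V^2.
\]
Also, $x_+^2\varepsilon\le V+d/2$, so \eqref{eq:gain} gives
\[
 \Delta\le(0.429+0.25k)V^2+(1.118+1.008k)Vd+(0.73+0.442k)d^2.
\]
The left side of \eqref{eq:near-goal} is therefore at most
\[
 -(2.43k-1.324)V^2+(1.118+1.008k)Vd+(0.73+0.442k)d^2.
\]
This expression is affine in $k$. Its maximum over $V$ is at most $2.194\,d^2$
when $k=1$, and at most $2.186\,d^2$ when $k=1.67$. Since $y^2+d=z^2\le1$,
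Lemma~\ref{lem:slack} gives \eqref{eq:near-goal}.

\section{Completion of the proof}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attainment was shown in Section~\ref{sec:strategy}. By Section~\ref{sec:qubits},
it is enough to prove the inequalities for reduced strategies.

Take $w$ from Proposition~\ref{prop:reduction}, so that
$H(A^q\mid XE)\ge F_q(w)$. Proposition~\ref{prop:scalar} gives
$f(w)\ge\breve f(S)$. If $S\le2$, then $F_q(w)\ge h(q)=\breve F_q(S)$.
If $S\ge\sqrt8\,y_0$, then $w\ge S/\sqrt8$, and
$F_q(w)\ge F_q(S/\sqrt8)\ge\breve F_q(S)$. Otherwise, write
$S=2(1-\lambda)+\sqrt8\,y_0\lambda$ with $0<\lambda<1$. Then
$f(w)\ge\lambda f(y_0)$, and
\[
 F_q(w)-h(q)\ge\lambda\bigl(F_q(y_0)-h(q)\bigr).
\]
This follows from the monotonicity of $F_q$ if $w\ge y_0$, and from that of the
ratio in Lemma~\ref{lem:comparison} if $w<y_0$. By convexity,
\[
 F_q(w)\ge(1-\lambda)\breve F_q(2)+\lambda\breve F_q(\sqrt8\,y_0)
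 \ge\breve F_q(S).
\]
This proves \eqref{eq:main-one}.

For $S\le2$, \eqref{eq:main-two} says only that the entropy is nonnegative. For
$S>2$, it follows from \eqref{eq:two-goal}, which was proved in
Sections~\ref{sec:far} and~\ref{sec:near}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have found the exact entropy certified by the CHSH value under uniform
settings, both for one outcome with any flip probability and for the pair of
outcomes. In each case, an optimal attack mixes a deterministic strategy with one
that uses the ideal CHSH measurements. The tangent lines of $\breve F_q$ and
$\breve G$ are therefore the best affine bounds in $S$ that can be used in
entropy accumulation.

For key distribution under depolarizing noise $\delta$, the honest devices have
$S=\sqrt8\,(1-2\delta)$ and error rate $\delta$. The worst-case Devetak--Winter
rate~\cite{dw} per sifted round, given $S$, is then exactly
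\[
 \breve F_q\bigl(\sqrt8\,(1-2\delta)\bigr)-h\bigl(q+\delta(1-2q)\bigr).
\]
For $q=0$, it vanishes at $\delta\approx8.445\%$. As $q\to1/2$, the increasing
functions $2(F_q-h(q))/\kappa$ converge to $f$, and hence do so uniformly. With
$v=1-2\delta$, the rate is thus
$\frac\kappa2[\breve f(\sqrt8\,v)-(1-v^2)]+o(\kappa)$. The bracket vanishes at the
positive root of
\[
 \mu(\sqrt8\,v-2)=1-v^2,
\]
which corresponds to $\delta=9.475\ldots\%$. Every smaller noise level allows a
positive rate for a suitable $q$, compared with the $9.33\%$ certified
in~\cite{tan}.

Uniformity of Alice's setting enters the proof of \eqref{eq:main-one} through the
reflection in Proposition~\ref{prop:reduction}. Lemma~\ref{lem:entropies} holds
for each setting separately, so it also applies to biased settings and to the
spot-checking entropy $H(AB\mid X=0,Y=0,E)$. We do not determine the minima in
those cases, for which numerical bounds are given in~\cite{brc,bff,mpw}.

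\appendix

\section{Entropies of a reduced strategy}
\label{app:entropies}

\begin{proof}[Proof of Lemma~\ref{lem:entropies}]
The state \eqref{eq:state} is diagonal in the joint eigenbasis of
$\sigma_z\otimes\sigma_z$ and $\sigma_x\otimes\sigma_x$, whose means are $z$ and
$x$. Subadditivity gives $H(\rho)\le2\log2-\Phi(x)-\Phi(z)$, with equality for
\[
 \rho_0=\tfrac14(1+z\,\sigma_z\otimes\sigma_z)(1+x\,\sigma_x\otimes\sigma_x),
\]
which is the state with $t=-xz$. Given both outcomes, Eve's state is pure. So the
left side of \eqref{eq:qubit-two} equals $2\log2-\Phi(e_{ij})-H(\rho)$, which
proves \eqref{eq:qubit-two}.

For \eqref{eq:qubit-one}, write $a_i=(c,s)$, $O=(c\sigma_z+s\sigma_x)\otimes1$,
$\Omega=\sigma_y\otimes\sigma_y$, and $C=(1+\sqrt\kappa\,O)^{1/2}$. The bit $A^q$
is uniform. Conjugation by $\Omega$ fixes $\rho$ and negates $O$, so both of
Eve's conditional states have the nonzero spectrum of $C\rho C$. Thus
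\begin{equation}
 H(A^q\mid X=i,E)=\log2+H(C\rho C)-H(\rho).
 \label{eq:exact}
\end{equation}

\paragraph{The minimum is at $t=-xz$.}
If $z=1$, positivity of $\rho$ forces $t=-x$. Assume $z<1$ and, by continuity,
$\kappa<1$. By Section~\ref{sec:qubits}, \eqref{eq:exact} is convex in $t$, so it
suffices to show that its derivative vanishes at $\rho_0$. Since
$C\Omega C=\sqrt{1-\kappa}\,\Omega$, this follows if
$\Tr(\Omega\log\omega)=0$ for $\omega=\rho_0$ and for $\omega=C\rho_0C$.

The linear map $\pi(Z)=(\sigma_y\otimes1)Z\tp(\sigma_y\otimes1)$ reverses
products and preserves traces and spectra. It fixes $\Omega$ and negates $O$,
$\sigma_z\otimes\sigma_z$, and $\sigma_x\otimes\sigma_x$. Hence $\pi(\omega)$ is
a positive multiple of $\omega^{-1}$ for both choices of $\omega$, and
\[
 \Tr(\Omega\log\omega)=\Tr\bigl(\Omega\log\pi(\omega)\bigr)
 =-\Tr(\Omega\log\omega).
\]

\paragraph{The value at the minimum.}
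Let $u=c\sqrt{\kappa(1-x^2)}$ and $w=s\sqrt{\kappa(1-z^2)}$. The operator
$C\rho_0C$ has the spectrum of $\sqrt{\rho_0}\,C^2\sqrt{\rho_0}=(1+V+W)/4$, where
\begin{align*}
 V&=z\,\sigma_z\otimes\sigma_z+x\,\sigma_x\otimes\sigma_x
   +u\,\sigma_z\otimes1+w\,\sigma_x\otimes1,\\
 W&=-xz\,\Omega+uz\,1\otimes\sigma_z+wx\,1\otimes\sigma_x.
\end{align*}
Let $r_1^2,r_2^2$ be the eigenvalues of $M+\kappa\xi\xi\tp$, where
$\xi=(1-M)^{1/2}n_i$. Their sum is $x^2+z^2+u^2+w^2$ and their product is
$x^2z^2+u^2z^2+w^2x^2$. Direct multiplication gives
\[
 V^2=r_1^2+r_2^2+2W,\qquad W^2=r_1^2r_2^2.
\]
Since $\Tr W=0$ and $\pi(V)=-V$, the eigenvalues of $V$ are $\pm r_1\pm r_2$, and
those of $C\rho_0C$ are $(1\pm r_1)(1\pm r_2)/4$. So \eqref{eq:exact} equals
$\log2+\Tr\psi(M)-\Tr\psi(M+\kappa\xi\xi\tp)$. This is $\mathcal H(M,n_i)$ by
\eqref{eq:psi} and the identity
\[
 \frac{\det(1-r^2M-r^2\kappa\xi\xi\tp)}{\det(1-r^2M)}
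 =1-\kappa+\kappa(1-r^2)\,n_i\tp(1-r^2M)^{-1}n_i.\qedhere
\]
\end{proof}

\section{Comparison of \texorpdfstring{$F_q$ with $f$}{F with f}}
\label{app:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
By \eqref{eq:psi},
\[
 \Gamma(t):=\frac d{dt}\bigl[t\,\psi'(1-t)\bigr]
 =\int_0^1\frac{1-r^2}{2(1-r^2+r^2t)^2}\,dr.
\]
This formula also appears in the last appendix of Guo~\cite{guo}. It gives
\[
 F_q'(y)=2y\int_{1-\kappa}^1\Gamma\bigl(c(1-y^2)\bigr)\,dc,
 \qquad f'(y)=4y\,\Gamma(1-y^2).
\]
The function $\Gamma$ is positive and decreasing, with $\Gamma(0+)=\infty$. This
proves the first assertion.

The substitution $e^v=r^2/(1-r^2)$ yields
\[
 \Gamma(e^u)=\frac14\int_{\mathbb R}(1+e^{u+v})^{-2}(1+e^{-v})^{-1/2}\,dv.
\]
The integrand is log-concave in $(u,v)$. Pr\'ekopa's theorem~\cite{prekopa}
states that marginals of log-concave functions are log-concave, so
$\log\Gamma(e^u)$ is concave. Thus $\Gamma(ct)/\Gamma(t)$ is nondecreasing in $t$
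for $0<c\le1$, and $F_q'/f'$ is nonincreasing in $y$. The ratio in the lemma is
the average of $F_q'/f'$ over $[0,y]$ with weight $f'$, so it is nonincreasing as
well.
\end{proof}

\section{The sign of the residual}
\label{app:polynomial}

\begin{proof}[Proof of Lemma~\ref{lem:polynomial}]
For $U=f$, the function \eqref{eq:contact} is approximately $5.3\times10^{-5}$ at
$0.97105$ and $-3.3\times10^{-5}$ at $0.97106$. So $y_0$ lies between these
points, and
\begin{equation}
 1.1733<\mu<1.1735,\qquad0.05990<b<0.05993.
 \label{eq:constants}
\end{equation}
In particular, $K'(0)=2-4b>1.76028>3\mu/2$.

With $Z=(1-\tau)^2(1+2\tau)$, we have
\begin{align*}
 L&=2+bZ\ge2-0.12(1-\tau),\\
 N&=2+(1-\tau)\bigl[\nu-1+b\tau(1+\tau)\bigr]\ge2-0.17(1-\tau).
\end{align*}
Hence $NL\ge4-(1-\tau)=2(1+p)$.

Substituting $K$ and $L$ into $\mathcal R$ gives $R=p(1-\tau)P(\tau)$, where
\begin{align*}
 P(\tau)={}&4\nu-\frac{7+\tau}2+\frac{b\tau}2(17+14\tau+\tau^2)\\
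 &+4bZ\Bigl[\nu-\frac12+b\tau(1+\tau)\Bigr]+b^2Z(1+\tau-2\tau^2)N.
\end{align*}
Equation \eqref{eq:ode} at $u=y_0$ reads $(1+\nu)y_0^2-\sqrt8\,y_0+1=0$, which is
$R(1/2)=0$. Thus $P(\tau)=\tau Q(\tau)$ for a polynomial $Q$ of degree seven.
Expanding and using \eqref{eq:constants}, each coefficient of $Q$ is within
$3\times10^{-4}$ of the corresponding coefficient of
\begin{multline*}
 0.0311+0.1480\tau+0.1451\tau^2+0.0379\tau^3\\
 +0.0092\tau^4-0.0028\tau^5-0.0017\tau^6+0.0009\tau^7.
\end{multline*}
So $Q>0$ on $[0,1]$, and $R'(1/2)=Q(0)>0$. On $[-1,0]$,
\[
 Q''(\tau)\ge0.289-0.230+\tau^2(0.106-0.060-0.051)>0.
\]
Finally, letting $p\to0$ in $R/p$ gives
\[
 Q(-1)=-\tfrac12K'(0)\bigl(2\nu K'(0)-3\bigr)<0.
\]
By convexity, $Q$ has exactly one zero in $(-1,0)$, where it changes from
negative to positive. The sign pattern of $R=p(1-\tau)\tau Q(\tau)$ follows.
\end{proof}

\section{Moments of the correlators}
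\label{app:angles}

\begin{proof}[Proof of Lemma~\ref{lem:angles}]
Write $\alpha_0,\alpha_1=\bar\alpha\mp\alpha$ and
$\beta_0,\beta_1=\bar\beta\pm\beta$, and let $\eta=\bar\alpha-\bar\beta$. Then
\[
 S_+=2\cos\eta\cos(\alpha-\beta)+2\sin\eta\sin(\alpha+\beta).
\]
Let $c_1,c_2,c_3$ and $s_1,s_2,s_3$ be the cosines and sines of
$2\alpha,2\beta,2\eta$, and put $\gamma=c_1c_2c_3$. Squaring gives
\begin{equation}
 4(1-\varepsilon^2)=1+s_1s_2+s_1s_3+s_2s_3+\gamma.
 \label{eq:three-angles}
\end{equation}
By Cauchy--Schwarz, $(s_1+s_2)s_3+c_1c_2c_3\le1+s_1s_2\le2-|c_1c_2|$. Also,
$s_1s_2+s_1s_3+s_2s_3\le s_1^2+s_2^2+s_3^2$. So \eqref{eq:three-angles} implies
\begin{equation}
 |c_1c_2|\le2\varepsilon^2,\qquad c_1^2+c_2^2+c_3^2-\gamma\le4\varepsilon^2.
 \label{eq:angle-constraints}
\end{equation}

Let $\theta=\alpha_i-\beta_j$ and $\varphi=\alpha_i+\beta_j$. Averaging over
$(i,j)$ gives $\av{\cos2\theta}=\gamma$ and $|\av{\cos2\varphi}|\le|c_1c_2|$.
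Thus $\av{\cos^2\theta}$ and $\av{\cos^2\varphi}$ are at most
$(1+2\varepsilon^2)/2$. The first assertion follows from \eqref{eq:split} and the
triangle inequality, since $x_++x_-=z$.

Now let $\varepsilon^2\le5/32$ and $g=|\gamma|^{1/3}$. If $\gamma\ge0$, then
\eqref{eq:angle-constraints} and the AM--GM inequality give
$3g^2-g^3\le4\varepsilon^2\le5/8$. So $g\le1/2$ and $g^2\le1.6\,\varepsilon^2$.
For either sign of $\gamma$, we therefore have $\gamma\le0.8\,\varepsilon^2$.
Next, $\av{\cos4\theta}=\prod_l(2c_l^2-1)$ gives
\[
 \av{\cos^22\theta}=\sum_lc_l^2-2\sum_{l<l'}c_l^2c_{l'}^2+4\gamma^2
 \le4\varepsilon^2+\gamma-6g^4+4g^6\le4.08\,\varepsilon^2.
\]
The last step is clear if $\gamma<0$. If $\gamma\ge0$, it follows from
$g^3-6g^4+4g^6\le g^2(g-5g^2)\le g^2/20$.

For the mixed term, $2\cos\theta\cos\varphi=\cos2\alpha_i+\cos2\beta_j$ has mean
$c_1\cos2\bar\alpha+c_2\cos2\bar\beta$. The square of this mean is at most
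\[
 c_1^2+c_2^2+2\gamma\le4\varepsilon^2+3c_1c_2c_3-c_3^2
 \le4\varepsilon^2+9\varepsilon^4\le(2.33\,\varepsilon)^2.
\]
Its second moment is
\[
 \av{(1+\cos2\theta)(1+\cos2\varphi)}
 \le1+0.8\,\varepsilon^2+2\varepsilon^2+2.02\,\varepsilon\le(1.5)^2.
\]
Substitute these bounds into
\[
 2e^2-y^2=x_+^2\cos2\theta+x_-^2\cos2\varphi+2d\cos\theta\cos\varphi.
\]
If $x\ge3/5$, then $x_-^2\le d/8$. The middle term then has mean at most
$0.1\,\varepsilon d$ and absolute value at most $0.125\,d$. This gives the two
remaining inequalities.
\end{proof}

\section{The gap between \texorpdfstring{$G$}{G} and its tangent}
\label{app:slack}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Let $t=1-y^2$. We use
\[
 \psi''(y^2)=\frac1{4y^2}\left(\frac1{1-y^2}-\frac{\atanh y}y\right)
 =\sum_{k\ge0}\frac{k+1}{4k+6}\,y^{2k}.
\]
If $t\le0.1$, then $\psi''(y^2)\ge\psi''(0.9)>2.2$, and the claim follows from
$\Sigma\ge0$.

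If $0.1\le t\le0.5$, then $y<y_G$, and \eqref{eq:m} gives
$\Sigma(y)\ge G(y)-3.7(y-1/\sqrt2)$. By \eqref{eq:psi}, this lower bound is
convex in $t$. To five decimals, its value and its derivative in $t$ are
$0.02279$ and $0.50583$ at $y=0.93$, and $0.16616$ and $1.08407$ at $y=0.83$.
The two tangent lines give
\begin{equation}
 \Sigma(y)\ge\max\{0.505\,t-0.046,\ 1.084\,t-0.172\}.
 \label{eq:two-lines}
\end{equation}
For $t\ge0.36$, the second line exceeds $0.21$.

Let $0.1\le t\le0.36$. The coefficients in the series for $\psi''$ increase, so
$(1-y^2)\psi''(y^2)$ increases in $y$. It is therefore at least
$0.36\,\psi''(0.64)>0.197$. Since $d\le t$,
\[
 \bigl(2.2-\psi''(y^2)\bigr)d^2\le2.2\,t^2-0.197\,t.
\]
This convex function lies below the first line in \eqref{eq:two-lines} at $t=0.1$
and $t=0.22$, and below the second at $t=0.22$ and $t=0.36$. Hence it is at most
$\Sigma(y)$ on the whole interval.
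\end{proof}

\end{document}
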